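\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{A Short Proof that Free Burnside Groups Embed in Groups with Cubic Dehn Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Wagner showed that for odd $n>10^{10}$ the free Burnside group $B(2,n)$ embeds in a finitely presented group with cubic Dehn function. We give a short proof. The embedding is an explicit instance of Higman's rope trick, and the Dehn function is estimated with Britton's lemma.

\section{Introduction}

Fix a finite presentation of a group $G$. A word representing the identity is freely equal to a product of conjugates of relators and their inverses, and the least possible number of factors is its \textit{area}. The \textit{Dehn function} $\delta_G(N)$ is the largest area of such a word of length at most $N$. Write $f\preccurlyeq g$ if $f(N)\leq Cg(CN)+CN+C$ for some $C$ and all $N$, and write $f\sim g$ if also $g\preccurlyeq f$. Up to $\sim$, the Dehn function depends only on $G$.

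The \textit{free Burnside group} $B(m,n)$ is the quotient of the free group of rank $m$ by the subgroup generated by all $n$-th powers. Novikov and Adian \cite{NA} proved that it is infinite for $m\geq2$ and large odd $n$. Ol'shanskii \cite{O82,O} gave a geometric proof for odd $n>10^{10}$. Groups with linear Dehn function are hyperbolic and have no infinite torsion subgroups \cite{GH}, so one may ask how small the Dehn function of a group containing $B(m,n)$ can be.

Ol'shanskii and Sapir \cite{OS} found explicit embeddings into groups with polynomial Dehn function, and Ivanov \cite{I} gave another explicit embedding into a finitely presented group. Wagner \cite{W1} then proved the following, stated there for $m=2$.

\begin{theorem}\label{main}
For $m\geq2$ and odd $n>10^{10}$, the group $B(m,n)$ embeds in a finitely presented group whose Dehn function is equivalent to $N^3$. In particular, a finitely presented group with cubic Dehn function can contain a finitely generated infinite torsion subgroup.
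\end{theorem}

Since $B(2,n)$ contains $B(m,n)$ for every $m$ \cite{Sh}, one group serves for all ranks.

\begin{corollary}
For odd $n>10^{10}$, some finitely presented group with cubic Dehn function contains all the groups $B(m,n)$, $m\geq2$.
\end{corollary}

Wagner later lowered the bound to quadratic for $n\geq2^{48}$ odd or divisible by $2^9$ \cite{W2}, and generalized the method in \cite{W3}. We do not recover the quadratic bound. The proofs in \cite{W1,W2,W3} build a tower of $S$-machines and then carry out a long analysis of diagrams with hubs and disks. The proof below has neither part. It uses diagrams only over $B(m,n)$ itself, and the ambient group is given by the four families of relations \eqref{Q}, \eqref{P}, \eqref{G1} and \eqref{G2}.

The construction is Higman's rope trick \cite{H}; see \cite[Lemma IV.7.6]{LS} or \cite{FZ}. One embeds a double $D$ of a free group in a finitely presented group $P$, and forms the HNN extension of $P\times B(m,n)$ that conjugates $D$ to the graph of a homomorphism $D\to B(m,n)$. The new point is Lemma \ref{double}: our double is undistorted, and words can be rewritten in its generators at quadratic cost. A trivial word of length $N$ can then be reduced in at most $N/2$ steps, each of cost $O(N^2)$.

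Several other ingredients are borrowed. The action in Section 3 is a very small $S$-machine in the sense of \cite{SBR}, and its loops $u_1\cdots u_n$ are modelled on the relators in \cite{DL}. The mass inequality of Section 2 is \cite[Lemma 2.9]{W1}, with antecedents in work of Storozhev \cite[\S28.2]{O} and of Grigorchuk and Ivanov \cite{GI}. We prove it by a variant of Wagner's argument that needs Ol'shanskii's lemmas only in their published form, with four boundary sections. The Heisenberg factor in Section 6 is also taken from \cite{W1}.

\medskip

Throughout, $m$ and $n$ are as in Theorem \ref{main}, $A$ is an alphabet of $m$ letters, $F$ is the free group on $A$, and $B=B(m,n)$ is generated by $A$. We write $|\cdot|$ for the length of a word or path, and for the word length of a group element. Implied constants depend only on $m$ and $n$.

\section{Diagrams over the free Burnside group}

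\subsection{Reduced diagrams} \

In \cite[\S\S18--19]{O} the group $B$ is given a presentation whose relators are $n$-th powers of cyclically reduced words. Every word trivial in $B$ labels the contour of a reduced disk diagram over this presentation, and such a diagram is an A-map \cite[Lemma 19.4]{O}. By a \textit{cell} we mean a cell labelled by a relator. As in \cite{O}, we insert $0$-edges and $0$-cells, which do not affect lengths, whenever this is needed to make subdiagrams embedded disks.

We quote three properties of A-maps.

\begin{lemma}[Ol'shanskii \cite{O}]\label{Ol}
Let $\Delta$ be a reduced disk diagram.
\begin{enumerate}
\item[(a)] (Lemma 15.1, Corollary 17.1) If a disk subdiagram $\Gamma$ contains a cell $\Pi$, then $|\partial\Gamma|>(1-\beta)|\partial\Pi|$.
\item[(b)] (Lemma 15.1, Theorem 17.1) If a disk subdiagram not containing the cell $\Pi$ has contour $qr$, where $q$ is an arc of $\partial\Pi$, then $(1-\beta)|q|\leq|r|$.
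\item[(c)] (Lemma 15.3, Corollary 16.1) Suppose $\Delta$ has a cell and $\partial\Delta$ is divided into four sections. Then there are a cell $\Pi$ and disjoint disk subdiagrams not containing $\Pi$, at most one for each section, with the following properties. Each has contour $pqp'q'$, where $q$ is an arc of $\partial\Pi$, $q'$ is an arc of its section, and the \textit{side arcs} $p,p'$ are shorter than $\zeta|\partial\Pi|$. The arcs $q$ have total length greater than $(1-\gamma)|\partial\Pi|$.
\end{enumerate}
\end{lemma}

Here $\beta,\gamma,\zeta$ are among the small parameters of \cite[\S15.1]{O}. As in \cite{W1}, we take from Ol'shanskii's work that his theory applies to all odd $n>10^{10}$. Of the parameters we use only that
$$\beta\leq\tfrac16,\qquad \gamma+2\zeta\leq\tfrac1{60},$$
which is less than is required of them in the proof of \cite[Lemma 2.9]{W1}. The restriction on $n$ enters the embedding and the area estimate only through this section.

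\subsection{Mass of a word} \

For a word $w$ trivial in $B$, let $\mass(w)$ be the least value of $\sum_j|u_j|^2$ over all equalities $w=\prod_j f_ju_j^nf_j^{-1}$ in $F$. Mass is subadditive, and it is invariant under conjugation and inversion.

\begin{lemma}\label{mass}
If $w=1$ in $B$, then $\mass(w)\leq|w|^2$.
\end{lemma}

\begin{proof}
Let $w$ be a shortest counterexample, let $N=|w|$, and let $\Delta$ be a reduced diagram for $w$. It has a cell. By Lemma \ref{Ol}(a), every cell has perimeter less than $1.2N$, and in particular $N>1000$.

\smallskip
\underline{Step 1.} \textit{If two vertices at distance $d$ along $\partial\Delta$ are joined in $\Delta$ by a path of length $s$, then $d\leq2.5s$.}

Otherwise $s<0.4d$, and the path splits $w$ into two shorter words trivial in $B$, of lengths $d+s$ and $N-d+s$. As $d\leq N/2$, this gives the contradiction
$$\mass(w)\leq(1.4d)^2+(N-0.6d)^2=N^2-d(1.2N-2.32d)\leq N^2.$$

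\smallskip
\underline{Step 2.} \textit{Given four vertices of $\partial\Delta$, there is a cell $\Pi$ such that each of the four lies within $0.025N$, along $\partial\Delta$, of the end of a path that starts on $\partial\Pi$ and is shorter than $0.01N$.}

Divide $\partial\Delta$ at the four vertices, apply Lemma \ref{Ol}(c), and put $M=|\partial\Pi|$. The arcs $q'$ are separated on $\partial\Delta$ by closed arcs, which we call gaps. Each of the four vertices lies in a gap.

The ends of a gap are joined by a path consisting of two side arcs and an arc of $\partial\Pi$ between consecutive arcs $q$. This path is shorter than $(\gamma+2\zeta)M\leq M/60$. Together with the complement of the gap in $\partial\Delta$, it bounds a subdiagram containing $\Pi$. By Lemma \ref{Ol}(a), that complement is longer than $5M/6-M/60>M/24$. Step 1 therefore shows that the gap has length at most $M/24<0.05N$. For each vertex take the side arc at the nearer end of its gap. Its length is less than $M/120<0.01N$.

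\smallskip
\underline{Step 3.} Choose eight vertices in cyclic order on $\partial\Delta$, with consecutive distances within $1$ of $N/8$. Apply Step 2 to the odd-numbered ones and then to the even-numbered ones. We obtain cells $\Pi,\Pi'$ and paths $p_1,\dots,p_8$. The ends of these paths lie in the same cyclic order and divide $\partial\Delta$ into arcs of lengths $\ell_j$, where $|\ell_j-N/8|<0.051N$.

Any two of the ends are more than $0.074N$ apart along $\partial\Delta$, so the paths are pairwise disjoint by Step 1. If $\Pi\neq\Pi'$, the curve through $p_1$, the interior of $\Pi$ and $p_5$ would miss the curve through $p_2$, the interior of $\Pi'$ and $p_6$. This is impossible in a disk, since their ends alternate. Hence $\Pi=\Pi'$.

The eight paths now cut the complement of $\Pi$ into eight subdiagrams with contours $q_jr_j$, where $q_j$ is an arc of $\partial\Pi$ and $|r_j|<\ell_j+0.02N$. By Lemma \ref{Ol}(b), their perimeters are at most $2.2|r_j|<N$. Since $\sum\ell_j=N$,
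$$\sum_j|r_j|^2<8(0.145N)^2+\sum_j(\ell_j-N/8)^2<0.19N^2.$$
The label of $\Pi$ has mass at most $(1.2N/n)^2$. By the minimality of $w$,
$$\mass(w)\leq(1.2N/n)^2+2.2^2\cdot0.19N^2<N^2,$$
a contradiction.
\end{proof}

\section{The auxiliary group $Q$}

\subsection{Costs and pinches} \

If words $v,v'$ represent the same element, the \textit{cost} of passing from $v$ to $v'$ is the area of $v^{-1}v'$. Homomorphisms defined on generators are applied to words letter by letter.

In an HNN extension with stable letter $y$ and relations $y^{-1}Uy=V$, a \textit{pinch} is a subword $y^{-1}vy$ with $v\in U$, or $yvy^{-1}$ with $v\in V$, where $v$ contains no stable letters. We use the following standard facts, which also hold for several stable letters \cite[\S IV.2]{LS}. The base group embeds. A word that contains a stable letter and represents an element of the base group has a pinch (Britton's lemma). Pinch-free words representing the same element have the same sequence of stable letters, and no word for that element has fewer stable letters.

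\subsection{Definition of the group} \

Let $\Theta$ be the free group on the \textit{$\theta$-letters} $a_i$, for $a\in A$ and $1\leq i\leq n$. Let $T=T_1*\dots*T_{n-1}$, where $T_i$ is free on the \textit{tape letters} $a^{(i)}$, $a\in A$. For $u\in F$, let $u_i\in\Theta$ and $u^{(i)}\in T_i$ be the corresponding copies of $u$. We set $T_0=T_n=1$, so $u^{(0)}=u^{(n)}=1$.

The group $Q$ is generated by the $\theta$-letters and the tape letters, subject to
\begin{equation}\label{Q}
[a_i,b^{(i-1)}]=[a_i,b^{(i)}]=1\qquad(a,b\in A,\ 1\leq i\leq n).
\end{equation}
It is a right-angled Artin group, hence automatic \cite{HM}, so its Dehn function is at most quadratic \cite{E}. It is also the HNN extension of $T$ with stable letters $a_i$, where $a_i$ centralizes $T_{i-1}*T_i$.

Let $\rho:Q\to\Theta$ be the retraction that deletes tape letters. Define $\lambda,\mu:\Theta\to Q$ and $\pi:\Theta\to B$ by
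$$\lambda(a_i)=a_ia^{(i-1)},\qquad\mu(a_i)=a_ia^{(i)},\qquad\pi(a_i)=a.$$
Since $\rho\lambda=\rho\mu=\mathrm{id}$, both $\lambda$ and $\mu$ are injective. Put
$$S=\{h\in\Theta:\lambda(h)=\mu(h)\},\qquad c(h)=\lambda(h)^{-1}\mu(h).$$
Applying $\rho$ shows that $\lambda(\Theta)\cap\mu(\Theta)=\lambda(S)=\mu(S)$.

\begin{lemma}\label{machine} \
\begin{enumerate}
\item For every $u\in F$, we have $u_1u_2\cdots u_n\in S$.
\item $\pi(S)=1$.
\item For every $h\in\Theta$ there is $s\in S$ with $|s^{-1}h|\leq(2n+1)|c(h)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $k\cdot h=\lambda(h)^{-1}k\mu(h)$ defines a right action of $\Theta$ on the set $Q$. We have $c(h)=1\cdot h$, and $S$ is the stabilizer of $1$.

Call $k\in T$ a \textit{configuration} if $k=y^{(i-1)}z^{(i)}$ for some $1\leq i\leq n$ and $y,z\in F$. By \eqref{Q},
\begin{equation}\label{step}
\big(y^{(i-1)}z^{(i)}\big)\cdot v_i=(v^{-1}y)^{(i-1)}(zv)^{(i)}\qquad(v\in F).
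\end{equation}
In particular $u^{(i-1)}\cdot u_i=u^{(i)}$, which proves (1). With $u=zy$ we also get $c(u_1\cdots u_{i-1}z_i)=y^{(i-1)}z^{(i)}$. We may take $y=1$ when $i=1$ and $z=1$ when $i=n$. So every configuration $k$ equals $c(h_k)$ for some $h_k\in\Theta$ with $|h_k|\leq n|k|$.

Define the \textit{value} of a configuration by
$$\val\big(y^{(i-1)}z^{(i)}\big)=(zy)^{i-1}z\in B.$$
We check that this is well defined. If both factors are nontrivial in $T$, the configuration determines $i$, $y$ and $z$. If the first is trivial, then $y=1$ or $i=1$, and the formula gives $z^i$. If the second is trivial, then $z=1$ or $i=n$, and the formula gives $y^{i-1}$ because $B$ has exponent $n$. Thus a nontrivial $u^{(j)}$ always receives the value $u^j$, and $1$ receives the value $1$.

Say that a letter $e=a_i^{\pm1}$ is \textit{applicable} to a configuration $k$ if $k\in T_{i-1}*T_i$. In that case $k$ has the form $y^{(i-1)}z^{(i)}$ for this same $i$. By \eqref{step}, $k\cdot e$ is then a configuration and $\val(k\cdot e)=\val(k)\pi(e)$.

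Given a freely reduced word $h$, write $h=gr$, where $g$ is the longest prefix whose letters are applicable in turn, starting from $1$. Then $k=c(g)$ is a configuration, $\val(k)=\pi(g)$, and
$$c(h)=\lambda(r)^{-1}\,k\,\mu(r).$$
Regard $Q$ as an HNN extension of $T$. The stable letters on the right-hand side spell $r^{-1}r$, so a pinch could occur only in the middle. There is none there, because the first letter of $r$ is not applicable to $k$. Hence $2|r|\leq|c(h)|$.

If $h\in S$, it follows that $r$ is empty and $k=1$. So $\pi(h)=\val(1)=1$, which proves (2).

For general $h$, the retraction $Q\to T$ that deletes $\theta$-letters gives $|k|\leq|c(h)|+2|r|\leq2|c(h)|$. Since $c(h_kr)=k\cdot r=c(h)$, the element $s=h(h_kr)^{-1}$ lies in $S$. Finally, $|s^{-1}h|\leq n|k|+|r|\leq(2n+1)|c(h)|$, which proves (3).
\end{proof}

\section{The group $P$ and the double}

\subsection{Definition of the double} \

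Let $P$ be the HNN extension of $Q$ with stable letter $x$ and relations
\begin{equation}\label{P}
x^{-1}\lambda(a_i)x=\mu(a_i)\qquad(a\in A,\ 1\leq i\leq n).
\end{equation}
Thus $x=\lambda(g)\,x\,\mu(g)^{-1}$ for every $g\in\Theta$. We need the usual description of equality between pinch-free words:
\begin{itemize}
\item[$(*)$] If pinch-free words $p_0$ and $p$ are equal in $P$, then $p$ is obtained from $p_0$ by substituting some $\lambda(g)\,x\,\mu(g)^{-1}$ for each occurrence of $x$, with $g$ depending on the occurrence, and then using equalities of $Q$ between the $x$-letters and at the two ends.
\end{itemize}
This follows by induction on the number of $x$-letters, since a pinch in $p_0^{-1}p$ can occur only in the middle.

Put $\nu(h)=x^{-2}\mu(h)x^2$, and let $D\leq P$ be generated by $\lambda(\Theta)$ and $\nu(\Theta)$. The letter $x$ commutes with $\lambda(S)=\mu(S)$, so $\nu$ and $\lambda$ agree on $S$.

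\begin{lemma}\label{phi}
The pair $(\lambda,\nu)$ defines an isomorphism $\Theta*_S\Theta\to D$. Consequently there is a homomorphism $\varphi:D\to B$ with $\varphi(\lambda(h))=\pi(h)$ and $\varphi(\nu(h))=1$ for all $h\in\Theta$.
\end{lemma}

\begin{proof}
Every element of $\Theta*_S\Theta$ is an alternating product of elements $h_0,\dots,h_{2k}$ that begins and ends in the first factor and has $h_1,\dots,h_{2k-1}\notin S$. Its image is
\begin{equation}\label{standard}
\lambda(h_0)\;x^{-2}\;\mu(h_1)\;x^2\;\lambda(h_2)\;x^{-2}\cdots x^2\;\lambda(h_{2k}).
\end{equation}
This word is pinch-free, because $h\notin S$ implies $\mu(h)\notin\lambda(\Theta)$ and $\lambda(h)\notin\mu(\Theta)$. So it is trivial only if $k=0$ and $h_0=1$. The map $\varphi$ exists by Lemma \ref{machine}(2).
\end{proof}

\subsection{Rewriting in the double} \

A \textit{$D$-word} is a concatenation of factors $\lambda(a_i)^{\pm1}$ and $\nu(a_i)^{\pm1}$. The next lemma is the reason for using $x^2$, and not $x$, in the definition of $\nu$.

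\begin{lemma}\label{double}
A pinch-free word $p$ representing an element of $D$ can be transformed, at cost $O(|p|^2)$, into a $D$-word of length $O(|p|)$.
\end{lemma}

\begin{proof}
Apply $(*)$ with $p_0$ of the form \eqref{standard}. Each block $(x^2)^{\pm1}$ of $p_0$ is replaced by the same power of an expression
\begin{equation}\label{block}
\lambda(g)\cdot xyx\cdot\mu(g')^{-1},\qquad y=\mu(g)^{-1}\lambda(g')\ \text{ in }Q.
\end{equation}
Here the words $(xyx)^{\pm1}$ are disjoint subwords of $p$.

Consider one block. Since $\rho(y)=g^{-1}g'$, we have $|g^{-1}g'|\leq|y|$. Since $c(g)^{-1}=y\,\lambda(g^{-1}g')^{-1}$, we have $|c(g)|\leq3|y|$. By Lemma \ref{machine}(3), there is $s\in S$ such that $f=s^{-1}g$ has length $O(|y|)$. Then $f'=s^{-1}g'$ has length $O(|y|)$ as well. As $\lambda(s)=\mu(s)$, we have $y=\mu(f)^{-1}\lambda(f')$ in $Q$. So at cost $O(|y|^2)$ we may replace
$$xyx\quad\text{by}\quad\lambda(f)^{-1}\,x^2\,\mu(f').$$
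This turns \eqref{block} into $\lambda(s)\,x^2\,\mu(s)^{-1}$.

Doing this in every block transforms $p$, at cost $O(|p|^2)$, into a word
$$r_0\;x^{-2}\;r_1\;x^2\;r_2\;x^{-2}\cdots x^2\;r_{2k}$$
of length $O(|p|)$. Each $r_j$ differs in $Q$ from the corresponding factor of \eqref{standard} only by left and right multiplication by elements of $\lambda(S)=\mu(S)$. Hence $r_j\in\lambda(\Theta)$ for even $j$, and $r_j\in\mu(\Theta)$ for odd $j$.

Accordingly, replace $r_j$ by $\lambda(\rho(r_j))$ or $\mu(\rho(r_j))$, at cost $O(|r_j|^2)$. The result is freely equal to the $D$-word
$$\lambda(\rho(r_0))\,\nu(\rho(r_1))\,\lambda(\rho(r_2))\cdots\lambda(\rho(r_{2k})),$$
which has length $O(|p|)$.
\end{proof}

\section{The group $G$}

\subsection{The embedding} \

Let $G$ be generated by the generators of $P$, the letters of $A$, and one more letter $t$. Its relations are \eqref{Q}, \eqref{P}, and
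\begin{gather}
[a,y]=1\qquad(a\in A,\ y\text{ a generator of }P),\label{G1}\\
t^{-1}\lambda(a_i)t=\lambda(a_i)\,a,\qquad t^{-1}\nu(a_i)t=\nu(a_i)\qquad(a\in A,\ 1\leq i\leq n).\label{G2}
\end{gather}
This presentation is finite, and all costs below refer to it.

For a $D$-word $z$, let $\hat z$ be the word over $A$ obtained by replacing each factor $\lambda(a_i)^{\pm1}$ by $a^{\pm1}$ and deleting each factor $\nu(a_i)^{\pm1}$. It represents $\varphi(z)$, and $|\hat z|\leq|z|$. Applying \eqref{G2} to each factor and then \eqref{G1} shows that
\begin{equation}\label{cross}
t^{-1}zt=z\hat z\quad\text{at cost }O(|z|^2).
\end{equation}

\begin{lemma}\label{embedding} \
\begin{enumerate}
\item A word $w$ over $A$ that is trivial in $B$ is trivial in $G$, with area $O(|w|^2)$.
\item $G$ is the HNN extension of $P\times B$ in which $t^{-1}(d,1)t=(d,\varphi(d))$ for all $d\in D$. In particular, $B$ embeds in $G$.
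\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in F$ and $s=u_1\cdots u_n$. By Lemma \ref{machine}(1), $\lambda(s)=\mu(s)$ in $Q$, at cost $O(|u|^2)$. Using this equality three times and \eqref{P} along two letters $x$, we get $\nu(s)=\lambda(s)$ at cost $O(|u|^2)$. Now \eqref{cross} gives
$$\lambda(s)\,u^n=t^{-1}\lambda(s)t=t^{-1}\nu(s)t=\nu(s)=\lambda(s),$$
and each equality costs $O(|u|^2)$. So $u^n$ has area $O(|u|^2)$. Hence $w$ has area $O(\mass(w))$, and Lemma \ref{mass} applies.

(2) The map $(d,1)\mapsto(d,\varphi(d))$ is an injective homomorphism, so the HNN extension is defined. It is presented by the relations of $G$ together with the relations $u^n=1$, $u\in F$. The latter are redundant by (1).
\end{proof}

\subsection{Cubic upper bound on areas} \

For a word $v$ without $t$-letters, let $v_P$ be the result of deleting its $A$-letters, and let $v_A$ be the result of keeping only those letters. By \eqref{G1}, we have $v=v_Pv_A$ at cost $O(|v|^2)$.

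\begin{lemma}\label{cubic}
$\delta_G\preccurlyeq N^3$.
\end{lemma}

\begin{proof}
Let $w$ be a word of length $N$ that is trivial in $G$. We rewrite it by moves of two kinds. In both, $v$ is a word without $t$-letters.

\begin{itemize}
\item[(X)] Suppose $x^{-1}vx$ is a subword and $x^{-1}v_Px$ is a pinch of $P$. Replace this subword by $\mu(\rho(v_P))\,v_A$. Likewise, if $xv_Px^{-1}$ is a pinch, replace a subword $xvx^{-1}$ by $\lambda(\rho(v_P))\,v_A$.

\item[(T)] Suppose $t^{-1}vt$ or $tvt^{-1}$ is a pinch of $G$ and $v_P$ is pinch-free. Then $v_P$ represents an element of $D$. Let $z$ be the $D$-word given for it by Lemma \ref{double}. Replace $t^{-1}vt$ by $v_P\hat z$, or $tvt^{-1}$ by $v_P$.
\end{itemize}

Neither move changes the element of $G$ represented.

\smallskip
\textit{Number of moves.} If the current word contains a $t$-letter, it has a pinch $t^{\mp1}vt^{\pm1}$ by Lemma \ref{embedding}(2) and Britton's lemma. Then either $v_P$ has a pinch and (X) applies, or (T) applies. If the current word $v$ contains an $x$-letter but no $t$-letter, then $v_P=1$ in $P$, so (X) applies. Each move lowers the total number of $x$-letters and $t$-letters by two. So after at most $N/2$ moves we reach a word $v$ with neither kind of letter, for which $v_P=1$ in $Q$ and $v_A=1$ in $B$.

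\smallskip
\textit{Lengths.} At any stage, the surviving $t$-letters cut the current word into segments. Each segment $v$ corresponds to the subword $w'$ of $w$ cut out by the same $t$-letters. We claim that
$$|v_P|\leq2|w'|\qquad\text{and}\qquad|v_A|\leq C|w'|,$$
with $C$ independent of the number of moves made.

Move (T) does not alter the letters of $P$. Move (X) erases two $x$-letters and all tape letters between them, and then attaches at most one tape letter to each $\theta$-letter between them. So $v_P$ is always a concatenation of letters of $w'$ and of words $\lambda(e)$, $\mu(e)$ for $\theta$-letters $e$ of $w'$, with each letter of $w'$ used at most once. This proves the first inequality.

Move (X) does not alter $v_A$. Move (T) merges three segments and discards all $A$-letters of the middle one, $v$. In their place it puts at most $|z|=O(|v_P|)$ letters, and this is $O(|w'|)$ by the first inequality. The second inequality follows by induction.

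Thus every word in the process has length $O(N)$.

\smallskip
\textit{Costs.} To perform (X), commute $v_A$ to the right, replace $v_P$ by the equal word $\lambda(\rho(v_P))$ or $\mu(\rho(v_P))$ using \eqref{Q}, and apply \eqref{P}. This costs $O(N^2)$.

To perform (T), first replace $v$ by $zv_A$, using Lemma \ref{double}. In the case $t^{-1}vt$ we have $v_A=1$ in $B$, and we delete $v_A$. In the case $tvt^{-1}$ we have $v_A=\hat z$ in $B$, and we replace $v_A$ by $\hat z$. Then apply \eqref{cross} and turn $z$ back into $v_P$. By Lemmas \ref{double} and \ref{embedding}(1), all of this costs $O(N^2)$.

The final word has area $O(N^2)$, by the quadratic Dehn function of $Q$ and Lemma \ref{embedding}(1). Hence $w$ has area $O(N^3)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemmas \ref{embedding} and \ref{cubic}, the finitely presented group $G$ contains $B(m,n)$ and satisfies $\delta_G\preccurlyeq N^3$. Let $H$ be the integral Heisenberg group, for which $\delta_H\sim N^3$ \cite[Chapter 8]{E}. By \cite[Proposition 2.1 and Corollary 2.3]{Br},
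$$\delta_H\preccurlyeq\delta_{G\times H}\preccurlyeq N^2+\delta_G+\delta_H.$$
So $G\times H$ is finitely presented, contains $B(m,n)$, and has Dehn function equivalent to $N^3$. The subgroup $B(m,n)$ is finitely generated and torsion, and it is infinite by \cite[Theorem 19.1]{O}. \qed

\begin{thebibliography}{99}

\bibitem{Br} S. G. Brick, \textit{On Dehn functions and products of groups}, Trans. Amer. Math. Soc. 335 (1993), 369--384.

\bibitem{DL} W. Dicks, I. J. Leary, \textit{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. 127 (1999), 343--348.

\bibitem{E} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson, W. P. Thurston, \textit{Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{FZ} F. Fournier-Facio, M. C. B. Zaremsky, \textit{Finiteness properties and Higman's rope trick}, arXiv:2607.21727.

\bibitem{GH} E. Ghys, P. de la Harpe (eds.), \textit{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

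\bibitem{GI} R. I. Grigorchuk, S. V. Ivanov, \textit{On Dehn functions of infinite presentations of groups}, Geom. Funct. Anal. 18 (2009), 1841--1874.

\bibitem{HM} S. Hermiller, J. Meier, \textit{Algorithms and geometry for graph products of groups}, J. Algebra 171 (1995), 230--257.

\bibitem{H} G. Higman, \textit{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

\bibitem{I} S. V. Ivanov, \textit{Embedding free Burnside groups in finitely presented groups}, Geom. Dedicata 111 (2005), 87--105.

\bibitem{LS} R. C. Lyndon, P. E. Schupp, \textit{Combinatorial Group Theory}, Springer, 1977.

\bibitem{NA} P. S. Novikov, S. I. Adian, \textit{Infinite periodic groups I--III}, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968).

\bibitem{O82} A. Yu. Ol'shanskii, \textit{On the Novikov--Adyan theorem}, Math. USSR-Sb. 46 (1983), 203--236.

\bibitem{O} A. Yu. Ol'shanskii, \textit{Geometry of Defining Relations in Groups}, Kluwer, 1991.

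\bibitem{OS} A. Yu. Ol'shanskii, M. V. Sapir, \textit{Embeddings of relatively free groups into finitely presented groups}, arXiv:math/0005112.

\bibitem{SBR} M. V. Sapir, J.-C. Birget, E. Rips, \textit{Isoperimetric and isodiametric functions of groups}, Ann. of Math. 156 (2002), 345--466.

\bibitem{Sh} V. L. Shirvanyan, \textit{Embedding the group $B(\infty,n)$ in the group $B(2,n)$}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 190--208.

\bibitem{W1} F. Wagner, \textit{Torsion subgroups of groups with cubic Dehn function}, arXiv:2001.03261.

\bibitem{W2} F. Wagner, \textit{Torsion subgroups of groups with quadratic Dehn function}, arXiv:2010.05381.

\bibitem{W3} F. Wagner, \textit{Quasi-isometric Higman embeddings and the Dehn function}, arXiv:2509.17841.

\end{thebibliography}

\end{document}
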